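\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\wt}{\mathrm{wt}\,}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dv}{d_{\scriptscriptstyle V}}

\title[Termination and locality of the BRST expansion]
{Termination and locality of the BRST expansion for general gauge systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The BRST differential of a gauge field theory is constructed as a series in antifields. The known locality theorems apply to its individual terms and leave open whether the sum contains finitely many derivatives. We prove that the series can be made to terminate for every regular field theory, Lagrangian or not, with irreducible bosonic gauge symmetries. The same holds for the BV master action, the BFV charge and the local BRST cocycles. No power counting and no extra fields are needed. For fermionic gauge symmetries the statement is false. We exhibit a regular polynomial Lagrangian whose translation invariant master action necessarily contains derivatives of unbounded order, whatever finite set of auxiliary fields is added. The same obstruction occurs for the total BRST charge of a linear bosonic theory with an integrable Lagrange structure.
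\end{abstract}

\maketitle

\section{Introduction}

The BRST description of a gauge theory is obtained by iteration \cite{BV}, \cite{HT}. The equations of motion and the gauge generators supply the first terms of the BRST differential, and nilpotency determines the terms with more antifields. For a Hamiltonian system with finitely many irreducible bosonic constraints the iteration stops, because one runs out of anticommuting ghosts. The number of steps is called the rank. Bounds on it and examples of high rank can be found in \cite{DH}.

In field theory this argument is unavailable, since the derivatives of the ghosts provide infinitely many anticommuting variables. Henneaux \cite{H} proved that each term of the master action can be chosen local, and the non-Lagrangian version of this theorem was obtained in \cite{KLS2}. These theorems do not bound the number of terms, and the order of derivatives may grow from term to term. The conflict between such expansions and locality is pointed out in \cite[Sec.~7.3]{BBH}. It is resolved there for the cocycles of the so-called normal theories \cite{BBH1}, by means of a power counting respected by the BRST differential. To our knowledge, it has not been known whether a general local gauge theory has a master action with finitely many derivatives.

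For ordinary differential equations the situation was clarified by Kaparulin, Lyakhovich and Sharapov \cite{KLS}. Starting from an involutive normal form, they filter the local functions by algebras on finite-dimensional spaces, invariant under both the Koszul--Tate and the longitudinal differential. They also construct a total BRST charge of first order in derivatives for every integrable Lagrange structure, and they propose to extend the analysis to field theory. There one meets a basic difficulty. A gauge transformation may raise the order of every derivative of the fields, so that no filtration by order need be invariant.

The present paper settles the question of termination for regular theories with irreducible gauge symmetries. The answer depends on the statistics of the gauge parameters.

If the parameters are bosonic, then the BRST differential, the master action and the BFV charge can be chosen \emph{polynomial in ghosts and antifields} (Theorems \ref{T1} and \ref{T2}). In particular, they contain finitely many derivatives. The dimension of space-time and the order of the equations are arbitrary, the gauge algebra may be open, and the matter fields may be fermionic. For non-Lagrangian equations the Noether identities may be reducible. Moreover, the local BRST cohomology in polynomials coincides with that in formal series.

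If the parameters are fermionic, locality can fail. We show this for the two-dimensional Lagrangian
\begin{equation}\label{LAG}
L=\beta\,(\partial_t\gamma-z\chi_t\,\partial_x^2\gamma)+\psi^\mu\partial_\mu z+b\,(\partial_x\chi_t-\partial_t\chi_x)\,,
\end{equation}
where $\beta,\gamma$ are even and the other fields are odd. It has no translation invariant BV formulation with finitely many fields and derivatives (Theorem \ref{T3}). The same mechanism yields an integrable Lagrange structure, in the sense of \cite{KazLS}, with no translation invariant total BRST charge of finite order (Theorem \ref{T4}). Thus the finiteness found in \cite{KLS} for the total BRST charge does not extend to field theory, even in the Poincar\'e invariant case.

The positive results come from comparing two rates of growth. We arrange the iteration so that the \emph{total} number of derivatives in each monomial of the $k$-th term grows at most linearly in $k$. A nonzero product of $k$ anticommuting ghosts requires a number of derivatives that grows faster. The latter count is familiar from the Gelfand--Fuks cohomology of formal vector fields \cite{Fuks}, and the main work lies in the linear bound. The negative results use an invariant of gauge systems derived from the Cayley--Hamilton theorem.

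The paper is organized as follows. Sections 2 and 3 specify the class of systems and their BRST complex. In Sec.~4 we construct a filtered Koszul--Tate resolution and derive a criterion of termination. It is applied to the BRST differential in Sec.~5 and to the master action in Sec.~6. The obstruction to locality is described in Sec.~7 and applied to the total BRST charge in Sec.~8.

\section{Regular systems of PDEs}

Consider finitely many fields $\phi^i$, even or odd, depending on coordinates $x^1,\ldots,x^d$. We write $D_\mu$ for the total derivatives and $\phi^i_\alpha=D^\alpha\phi^i$ for the jet variables. To include evolutionary equations, we allow different directions to be counted differently. Fix integers $m_\mu\geq1$ and $s_i\geq0$, put $|\alpha|=\sum m_\mu\alpha_\mu$, and call $s_i+|\alpha|$ the order of $\phi^i_\alpha$. The usual order corresponds to $m_\mu=1$, $s_i=0$.

Let $U$ be an open domain in the superspace of $x$'s and jets of order $\leq q$, where $q\geq\max s_i$. By \textit{local functions} of the fields we mean the elements of
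$$
\A_0=C^\infty(U)\big[\phi^i_\alpha\,:\,s_i+|\alpha|>q\big]\,.
$$
We filter this algebra by \textit{weight}. Functions on $U$ have weight zero, a jet of order $q+k$ with $k>0$ has weight $k$, and the weights of the factors in a monomial add up. The weight $\wt f$ of a polynomial is the largest weight of its monomials, and $\wt 0=0$.

A change of variables is called \textit{admissible} if it consists of a change of coordinates on $U$ and, for each $k>0$, of an invertible $C^\infty(U)$-linear transformation of the variables of weight $k$, followed by the addition of polynomials of weight $\leq k$ in the variables of lower weight. Such changes preserve the filtration.

Let $T_a=0$ be a finite system of equations, and let $I\subset\A_0$ be the ideal generated by all $D^\alpha T_a$. We call the system \textit{regular on $U$} if there are admissible variables $(y,v)$ such that $I$ is generated by the $v$'s, and the variables of weight zero identify $U$ with a linear superspace. We denote by $\Sigma\subset U$ the zero locus of the $v$'s of weight zero.

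This is the usual regularity condition of BRST theory \cite{H}, \cite{BBH}, with the order of derivatives taken into account. It concerns only the ideal $I$. The original equations may therefore have hidden integrability conditions, as the Proca equations do. The condition holds in the following two situations.

(a) The equations, once completed, form a formally integrable system of order $q$ \cite{Gold}, \cite{Seiler}. Take for $U$ a coordinate neighborhood of any point of the equation manifold. Each prolongation is an affine bundle over the previous one. Its independent affine equations, with coefficients expressed through the $y$'s already chosen, serve as the next $v$'s. Since the system can be prolonged, $q$ may be taken as large as the gauge generators require. Every reduced analytic system is of this type near its generic points \cite{Mal}.

(b) The equations, once completed, are in passive solved form for a ranking that refines the order. This means that each equation expresses a leading derivative through derivatives of lower rank, and that all cross-derivative conditions follow from the system. Choose $q$ not less than the order of the equations. For each derivative of a leader take one prolonged equation as a $v$, and take the remaining jets as $y$'s. Passivity says that these $v$'s generate $I$.

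When the data do not depend on $x$ explicitly, one may omit $x$ from the coordinates on $U$. All the constructions below are then translation invariant.

\section{Local BRST complex}

A \textit{Koszul--Tate resolution} of the system is an algebra $\A=\bigoplus_{n\geq0}\A_n$, freely generated over $\A_0$ by the jets of finitely many antifields, with an odd differential $\delta$ of degree $-1$ commuting with $D_\mu$. It is required that
$$
\delta\A_1=I\,,\qquad H_n(\A,\delta)=0\quad\text{for } n>0\,.
$$
The grading is the resolution degree, or antifield number. We call it simply the \textit{degree}. The antifields may have any parities and any positive degrees.

Let $\Lambda$ be the algebra generated by the jets of finitely many ghosts $c^a$, of ghost number 1 and degree 0, and put $\F=\A\otimes\Lambda$. The ghost number of a monomial is the number of its ghost factors minus its degree. A \textit{BRST differential} is a formal series of odd evolutionary vector fields on $\F$ of ghost number 1,
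\begin{equation}\label{Q}
Q=\delta+Q_0+Q_1+\cdots\,,\qquad \deg Q_k=k\,,\qquad Q^2=0\,.
\end{equation}
Homological perturbation theory associates such a series to a regular system with irreducible gauge generators \cite{HT}, \cite{H}, \cite{KLS2}. We call a series \textit{polynomial} if it has finitely many nonzero homogeneous terms. It then depends on finitely many jets.

In Sections 4--6 we assume that the system is regular on $U$ and that \emph{all the ghosts are odd}, that is, the gauge parameters are bosonic.

We use local functionals and functional forms, that is, local functions and vertical forms modulo total divergences. The vertical differential is denoted by $\dv$. If $\Phi^A$ is the collection of all fields, ghosts and antifields, then a functional 1-form has a unique expression $\int \dv\Phi^A\,\alpha_A$. A $\dv$-closed functional form of positive degree is $\dv$-exact, and a $\dv$-closed functional of positive degree vanishes. Both facts follow from Cartan's formula for the vector field that counts the degree.

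In the variational case $Q$ is the Hamiltonian vector field of a formal series of local functionals $S$ obeying the master equation
\begin{equation}\label{ME}
(S,S)=0\,.
\end{equation}
The bracket is defined by a nondegenerate form $\omega=\frac12\int\omega_{AB}\,\dv\Phi^A\dv\Phi^B$ with constant coefficients. In the BV formalism $S$ is the master action, and the terms of $\omega$ have degrees 1 and 2. In the BFV formalism the $x$'s are space coordinates, $T_a$ are the first class constraints, $S$ is the BRST charge, and the terms of $\omega$ have degrees 0 and 1. We treat the two cases together.

\section{Filtration and termination}

\subsection{A filtered resolution}
A $\delta$-cycle of $\A$ need not have a primitive of the same weight. We remedy this by adding antifields, which will be removed again in Sec.~5. The construction is a filtered version of the passage from a compatibility complex to a Koszul--Tate resolution \cite{Ver}. When an antifield $\eta$ is given a weight, we put $\wt\eta_\alpha=\wt\eta+|\alpha|$.

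\begin{lemma}\label{L1}
There is a Koszul--Tate resolution $\A'\supset\A$, obtained by adjoining finitely many antifields, with an assignment of nonnegative weights to all the antifields, such that $\delta$ does not increase the weight and every cycle $f$ of positive degree equals $\delta g$ with $\wt g\leq\wt f$.
\end{lemma}

\begin{proof}
It suffices to find variables in $\A'$, defining the same filtration, that consist of the $y$'s and of pairs $(w,\delta w)$ of equal weight. Indeed, the standard homotopy
\begin{equation}\label{h}
hf=\int_0^1\frac{dt}{t}\,\Big(\sum w\,\frac{\partial f}{\partial(\delta w)}\Big)(y,tw,t\,\delta w)
\end{equation}
then does not increase the weight.

We adjoin antifields by induction on the degree. After stage $n$ we shall have all the antifields of degree $\leq n$, and variables consisting of the $y$'s, of pairs $(w,\delta w)$, and of unpaired cycles $\zeta$ of degree $n$. At stage zero the $\zeta$'s are the $v$'s, and ``cycle'' means an element of $I$.

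\smallskip
\textit{Symbols.} Let $f$ have degree $n$ and weight $\leq k$. Its symbol $\sigma_k(f)$ is the part of $f$ linear in the jets of degree $n$ and weight $k$, with the coefficients restricted to $\Sigma$. In the exceptional case $n=k=0$ we consider only $f\in I$ and take the part linear in the $v$'s. Apart from this case,
$$
\sigma_{k+m_\mu}(D_\mu f)=\xi_\mu\,\sigma_k(f)\,,
$$
where $\xi_\mu$ shifts the multi-index of a jet. Thus for $n\geq1$ the symbols are sections of a trivial graded bundle $F_n$ over $\Sigma$, whose fiber is a finitely generated free module over $R=\mathbb{R}[\xi_1,\ldots,\xi_d]$. For $n=0$ and $k>0$ they also take values in such a module.

Let $K_n$ be the bundle spanned by the symbols of the $\zeta$'s. We include in the induction hypothesis that the symbol of every cycle of degree $n$ lies in $K_n$. This is clear for $n=0$. Since total derivatives of cycles are cycles, the fibers of $K_n$ at ordinary points are graded $R$-modules. For $n=0$ this refers to the positive weights.

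These modules have the same Hilbert function, so none of their initial monomial submodules properly contains another. By Maclagan's theorem \cite{Macl}, a family of monomial ideals without inclusions is finite, and the same follows for monomial submodules of a fixed free module. Hence all the fibers are generated in weights bounded by a single number.

\smallskip
\textit{The inductive step.} For each $\zeta$ of weight not exceeding this number, adjoin an antifield of the same weight whose differential is $\zeta$. Adjoin also the antifields $\eta$ of $\A$ of degree $n+1$, with $\wt\eta=\wt\delta\eta$. The rule $\sigma_k(f)\mapsto\sigma_k(\delta f)$ defines a bundle map
\begin{equation}\label{bar}
\bar\delta:F_{n+1}\longrightarrow K_n\,.
\end{equation}
It is well defined because the terms of $f$ omitted from its symbol contribute to $\sigma_k(\delta f)$ only with coefficients in $I\cap C^\infty(U)$, and these vanish on $\Sigma$. By construction $\bar\delta$ is onto, and for $n\geq1$ it is $R$-linear.

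All bundles over $\Sigma$ are trivial. So for each $\zeta$ of weight $k$ we can choose a $C^\infty(\Sigma)$-linear combination $w$ of the new jets of weight $k$ with $\sigma_k(\delta w)=\sigma_k(\zeta)$, and complete the $w$'s to a basis by further combinations $\zeta'$. For $n=k=0$ we take for $w$ the antifield with $\delta w=\zeta$.

We now correct the other $w$'s, by induction on $k$, so that $\delta w=\zeta$. The difference $\delta w-\zeta$ is a cycle with zero symbol. It is therefore a sum of terms of three kinds:
\begin{enumerate}
\item terms $a\tilde\zeta$, where $a\in\A_0$ and $\tilde\zeta$ is one of the $\zeta$'s of weight $<k$;
\item for $n\geq1$, terms $a\tilde\zeta$, where $\tilde\zeta$ has weight $k$ and $a\in I\cap C^\infty(U)$;
\item for $n\geq 1$, a cycle depending only on the $y$'s and the old pairs.
\end{enumerate}
A term of the first kind is $\pm\delta(a\tilde w)$. In a term of the second kind $a=\delta b$ with $\wt b=0$, and the term is $\delta(b\tilde\zeta)$. The third kind is a boundary by (\ref{h}). All these primitives have weight $\leq k$ and contain no new jets of weight $k$. Subtracting them from $w$ is an invertible change of variables that preserves the filtration.

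Now all the variables of degree $\leq n$, except the $y$'s, are paired. Replace each $\zeta'$ by the cycle $\zeta'-h\delta\zeta'$. The symbols of these cycles span $\ker\bar\delta$, which contains the symbol of every cycle of degree $n+1$. This completes the step, with $K_{n+1}=\ker\bar\delta$.

\smallskip
\textit{The last step.} The sequence $0\to K_n\to F_n\to\cdots\to F_2\to K_1\to0$ is exact. Take $n>d$ larger than the degrees of all the antifields of $\A$. By Hilbert's syzygy theorem the fibers of $K_n$ are free $R$-modules. The number of their generators of each weight and parity is determined by the Hilbert function, so it is constant. Hence there are finitely many $C^\infty(\Sigma)$-linear combinations of the $\zeta$'s whose symbols form an $R$-basis at every ordinary point. At this stage adjoin antifields for these combinations only. Then (\ref{bar}) is an isomorphism, and no unpaired variables remain.
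\end{proof}

\subsection{Estimates}
Put $\F'=\A'\otimes\Lambda$ and $\wt c^a_\alpha=|\alpha|$. The weight of an evolutionary vector field or of a functional 1-form is the largest weight of its components. The weight of a functional is the least weight of a density representing it. Directly from the definitions,
\begin{equation}\label{EST}
\wt (fg)\leq\wt f+\wt g\,,\quad \wt D^\alpha f\leq\wt f+|\alpha|\,,\quad
\wt\frac{\partial f}{\partial\Phi^A_\alpha}\leq\wt f-|\alpha|+q\,,
\end{equation}
the last inequality holding whenever the derivative is nonzero. Therefore each of the expressions
\begin{equation}\label{EST2}
\sum_\alpha D^\alpha g\,\frac{\partial f}{\partial\Phi^A_\alpha}\,,\qquad
\sum_\alpha(-D)^\alpha\Big(g\,\frac{\partial f}{\partial\Phi^A_\alpha}\Big)
\end{equation}
has weight at most $\wt f+\wt g+q$. This bounds the action of evolutionary vector fields, their commutators, and variational derivatives.

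\begin{lemma}\label{L2}
Consider local functions, evolutionary vector fields, functional 1-forms or local functionals over $\F'$, of a fixed ghost number. There are constants $k_0$ and $C$ such that every $\delta$-cycle $f$ of degree $\geq k_0$ has a primitive of weight $\leq\wt f+C$. For vector fields one can take $k_0=1$, and a cycle vanishing on $\F$ has such a primitive vanishing on $\F$.
\end{lemma}

\begin{proof}
For functions, apply Lemma \ref{L1} to the coefficient of each monomial in the ghosts.

For vector fields, $[\delta,X]\Phi^A=\delta(X\Phi^A)\pm X(\delta\Phi^A)$, and $\delta\Phi^A$ depends only on variables of lower degree than $\Phi^A$. So on the finite tuple of components the differential is $\delta$ plus a fixed strictly triangular differential operator. The first nonzero component of a cycle is $\delta$-closed. Remove it using Lemma \ref{L1}, and continue with the next one. Each of the finitely many steps raises the weight by a bounded amount. If the cycle vanishes on $\F$, only the components along the additional antifields are involved. The same argument applies to 1-forms, with the order of components reversed. Their components have positive degree once $k_0$ exceeds the degrees of all the antifields.

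Finally, a functional $f$ of large degree is homogeneous of some order $l>0$ in the ghosts, so that $f=l^{-1}\int c^aE_a$, where $E_a$ is its variational derivative in $c^a$. If $\delta f=0$, then $\delta E_a=0$. Hence $E_a=\delta g_a$ with $\wt g_a\leq\wt f+q$, and $f=-\delta\,l^{-1}\!\int c^ag_a$.
\end{proof}

The essential point is that $C$ does not depend on the degree.

\subsection{A criterion of termination}
All the recursions below are covered by the following statement.

\begin{lemma}\label{L3}
Let $X=\sum_{k\geq3}X_k$ be a series of objects as in Lemma \ref{L2}, or of finite tuples of them. Assume that each component has a fixed ghost number, and has degree $k$ in $X_k$ up to a fixed shift. Suppose there is a constant $C$ such that for every $k$
\begin{equation}\label{REC}
\wt X_k\leq C+\sum_{j=1}^m\big(\wt X_{i_j}+C\big)
\end{equation}
for some $m\geq0$ and some $3\leq i_j<k$ with $\sum_j(i_j-1)\leq k-1$. Then $X$ is polynomial.
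\end{lemma}

\begin{proof}
We claim that $\wt X_k+C\leq2C(k-2)$. By induction the left side is at most $2C\big(1+\sum(i_j-2)\big)$. The sum is at most $k-3$: for $m=0$ because $k\geq3$, for $m=1$ because $i_1<k$, and for $m\geq2$ because it is at most $k-1-m$.

On the other hand, every monomial of $X_k$ contains at least $k-k_1$ ghost jets, where $k_1$ is a constant. These jets are distinct, since they are odd. Let $M$ be the number of ghost jets of weight $\leq 2C+1$. Then a nonzero $X_k$ has weight at least $(2C+1)(k-k_1-M)$. For large $k$ this contradicts the upper bound.
\end{proof}

\section{The polynomial BRST differential}

\subsection{Comparison of the two resolutions}
Let $\vartheta$ denote the antifields adjoined in Lemma \ref{L1}. There is a retraction $r:\A'\to\A$, a homomorphism commuting with $\delta$ and $D_\mu$. It is obtained by solving $\delta\, r(\vartheta)=r(\delta\vartheta)$ successively in $\A$. We replace $\vartheta$ by $\vartheta-r(\vartheta)$, keeping the filtration as it was. Then $J=\ker r$ is generated by the jets of the $\vartheta$'s. It is acyclic, because $\A'=\A\oplus J$ and both $\A$ and $\A'$ resolve $\A_0/I$.

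We shall need that the complex $J/J^2$ has a contracting homotopy $s$ which is $\A$-linear and commutes with $D_\mu$. To see this, we construct an $\A$-algebra homomorphism $H:\A'\to\A'[t,dt]$ which commutes with $D_\mu$, intertwines $\delta$ with $\delta+d_t$, maps $J$ into $J[t,dt]$, and equals $r$ at $t=0$ and the identity at $t=1$. Suppose $H$ is defined on the antifields of lower degree than $\vartheta$. Then $H(\delta\vartheta)-(\delta+d_t)(t\vartheta)$ is a cycle in the tensor product of $J$ with the polynomial forms vanishing at $t=0,1$. This product is acyclic. Adding a primitive to $t\vartheta$, we get $H(\vartheta)$. The map induced by $\int_0^1H$ on $J/J^2$ is the required $s$.

\subsection{Termination in the enlarged complex}
Let $Q$ be a BRST differential (\ref{Q}), and fix $N\geq3$. We construct a BRST differential $Q'=\delta+\sum Q'_k$ on $\F'$ by solving
\begin{equation}\label{HPT}
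[\delta,Q'_k]=-\frac12\sum_{i+j=k-1,\ i,j\geq0}[Q'_i,Q'_j]\,.
\end{equation}
As usual, the right side is $\delta$-closed by the preceding equations and the Jacobi identity.

For $k\leq N$ we require that $Q'_k$ coincide with $Q_k$ on $\F$ and preserve $J\otimes\Lambda$. To achieve this, first extend $Q_k$ by $Q_k\vartheta=0$. The error in (\ref{HPT}) is then a $\delta$-closed vector field that vanishes on $\F$ and takes values in $J\otimes\Lambda$. Since $J$ is acyclic, the triangular procedure of Lemma \ref{L2} gives a primitive with the same two properties, which corrects the error.

For $k>N$ we solve (\ref{HPT}) by Lemma \ref{L2}. Regard the terms with $k\leq N$ as fixed data. By (\ref{EST2}), the series $\sum_{k>N}Q'_k$ obeys (\ref{REC}) with $m\leq2$. Hence $Q'$ is polynomial.

The same reasoning gives the following property of $Q'$, for each of the spaces in Lemma \ref{L2}:
\begin{equation}\label{EX}
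\begin{array}{c}
\text{a polynomial $Q'$-cocycle $f$ starting in a sufficiently high degree $n$}\\
\text{equals $Q'g$, where $g$ is polynomial and starts in degree $n+1$.}
\end{array}
\end{equation}
Indeed, one solves $\delta g_k=f_{k-1}-\sum_{i\geq0}Q'_ig_{k-1-i}$ by Lemma \ref{L2}, and (\ref{REC}) holds with $m\leq1$. The threshold for $n$ does not depend on $N$.

\subsection{Elimination of the additional antifields}
We look for a homomorphism $j:\F'\to\F$ which commutes with $D_\mu$ and is the identity on $\F$. It is determined by
$$
j(\vartheta)=Y=\sum_{k>N}Y_k\,,\qquad \deg Y_k=\deg\vartheta+k\,,
$$
where $Y$ has the parity and ghost number of $\vartheta$. Define a vector field on $\F$ by $\widetilde Q=jQ'|_{\F}$, and put $\Theta=\widetilde Qj-jQ'$. This is a derivation along $j$ that vanishes on $\F$. We want $\Theta=0$. For $Y=0$ it starts in degree $>N$, because the terms of $Q'$ of degree $\leq N$ preserve $J\otimes\Lambda$.

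Suppose the $Y_i$ with $i<k$ have been chosen so that $\Theta$ starts in degree $k-1$. Its leading term $\theta$ is a derivation along $r$ vanishing on $\F$, that is, an $\A$-linear map $J/J^2\to\F$ commuting with $D_\mu$. For $f\in\F$ we have $\widetilde Q^2f=\Theta(Q'f)$ and $\Theta(\delta f)=0$. Hence $\widetilde Q^2$ raises the degree by at least $k-1$. Now apply the identity
$$
\widetilde Q\,\Theta+\Theta\,Q'=\widetilde Q^2j
$$
to $\vartheta$. Its part of degree $k-2$ reads $\delta\theta+\theta\delta=0$.

Adding $Y_k$ to $Y$ changes $\theta$ by $\delta Y_k-Y_k\delta$, where $Y_k$ is also viewed as a map $J/J^2\to\F$. So the choice $Y_k=\pm\theta\circ s$ removes $\theta$, and the induction continues.

The homotopy $s$ is a fixed matrix differential operator. The components of $\theta$ are obtained by substituting the earlier $Y_i$ into $\widetilde Q(Y)-j(Q'\vartheta)$, where $Q'$ is polynomial. A term containing $Y_{i_1},\ldots,Y_{i_m}$ has $\sum i_l\leq k$. By (\ref{EST}) and (\ref{EST2}), Lemma \ref{L3} applies, and $Y$ is polynomial. So is $\widetilde Q$. Finally, $\widetilde Qj=jQ'$ implies $\widetilde Q^2=0$. We have proved

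\begin{theorem}\label{T1}
Let $Q$ be a BRST differential with odd ghosts for a system regular on $U$. For every $N$ there is a polynomial BRST differential $\widetilde Q$, on the same fields, ghosts and antifields, that agrees with $Q$ up to degree $N$.
\end{theorem}

\subsection{The local BRST cohomology}
Suppose now that $Q$ is already polynomial, and take $N$ larger than its top degree. For $k>N$ the right side of (\ref{HPT}) vanishes on $\F$, so we can keep $Q'|_\F=Q$. Then $\widetilde Q=Q$, and $j$ retracts $(\F',Q')$ onto $(\F,Q)$. Hence (\ref{EX}) holds for $Q$ on local functions and functionals.

Let $f$ be a formal cocycle and $f_{\leq n}$ its truncation at a large degree $n$. By (\ref{EX}), $Qf_{\leq n}=Qg$ with $g$ polynomial and starting in degree $n+1$. The polynomial cocycle $f_{\leq n}-g$ differs from $f$ by a cocycle of high degree, which is formally exact. Conversely, if a polynomial $f$ equals $Qg$ with $g$ formal, apply (\ref{EX}) to $f-Qg_{\leq n}$. This gives

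\begin{corollary}
Let $Q$ be a polynomial BRST differential with odd ghosts for a regular system. Its cohomology in local functions, and in local functionals, is the same whether computed in polynomials or in formal series of antifields.
\end{corollary}

\section{The master action}

Let $Q$ be generated by a solution $S$ of (\ref{ME}). The differential $\widetilde Q$ need not preserve $\omega$. We first construct a polynomial symplectic form that it does preserve, and then bring this form back to $\omega$. Below $N$ is large, and ``high'' means starting in a degree that differs from $N$ by a bounded amount or exceeds it. Vector fields act on forms by the Lie derivative.

Regard $\omega$ as a form over $\F'$. Since $Q'$ agrees with $Q$ on $\F$ up to degree $N$, the form $Q'\omega$ is high. It is also polynomial and $\dv$-closed. Therefore
$$
Q'\omega=\dv\alpha\,,\qquad Q'\alpha=\dv f\,,\qquad Q'f=0
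$$
for a high polynomial 1-form $\alpha$ and a high polynomial functional $f$. By (\ref{EX}), $f=Q'g$. With the appropriate sign, $\alpha\pm\dv g$ is then $Q'$-closed, so it equals $Q'\beta$, again by (\ref{EX}). Thus one of the forms $\omega\pm\dv\beta$ is $Q'$-invariant. Applying $j$, we obtain
$$
\widetilde\omega=\omega+\dv\widetilde\beta\,,\qquad\widetilde Q\,\widetilde\omega=0\,,
$$
where $\widetilde\beta$ is a high polynomial 1-form over $\F$.

Next consider a substitution $\Psi:\Phi^A\mapsto\Phi^A+X^A$ preserving parity and ghost number. As the coefficients of $\omega$ are constant,
$$
\Psi(\omega)=\omega+\dv\big(X^\flat+B(X,X)\big)\,.
$$
Here, up to signs, $X^\flat=\int\omega_{AB}X^A\dv\Phi^B$ and $B(X,X')=\frac12\int\omega_{AB}X^A\dv X'^B$. The map $\flat$ from evolutionary vector fields to functional 1-forms is bijective and preserves the weight. Denoting its inverse by $\sharp$, we can write the condition $\Psi(\omega)=\widetilde\omega$ as
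\begin{equation}\label{DAR}
X=\widetilde\beta^{\,\sharp}-B(X,X)^\sharp\,.
\end{equation}
The degrees of the terms of $\omega$ differ by at most one. Hence $X_i$ and $X_l$ contribute to $X_k$ only if $k\geq i+l-1$. Since $\widetilde\beta$ is high, (\ref{DAR}) determines a high series $X$ recursively. The components of $B$ have the second form in (\ref{EST2}), so $X$ is polynomial by Lemma \ref{L3}.

The substitution $\Psi$ is well defined on $\F$. Indeed, every monomial of $X$ contains a ghost, so the Taylor expansion of any local function is finite. The inverse substitution $\Phi\mapsto\Phi+Z$ is determined by $Z=-X(\Phi+Z)$. In the Taylor expansion of the right side, each factor $Z_i$ adds at most $\wt Z_i+q$ to the weight, by (\ref{EST}). Lemma \ref{L3} shows that $Z$ is polynomial too.

Thus $\widehat Q=\Psi^{-1}\widetilde Q\,\Psi$ is a polynomial BRST differential which preserves $\omega$ and differs from $Q$ by high terms. Let $S_{\leq N}$ be the truncation of $S$. The difference between $\widehat Q$ and the Hamiltonian vector field of $S_{\leq N}$ is high and polynomial, and it preserves $\omega$. It is therefore generated by a high polynomial functional. Adding this functional to $S_{\leq N}$, we get a Hamiltonian $\widehat S$ for $\widehat Q$. The functional $(\widehat S,\widehat S)$ is high by (\ref{ME}), and it is $\dv$-closed because $\widehat Q^2=0$. So it vanishes. Since $N$ is arbitrary, we arrive at

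\begin{theorem}\label{T2}
Let $S$ be the BV master action of a regular Lagrangian theory with irreducible bosonic gauge symmetries, or the BFV charge of a regular irreducible system of bosonic first class constraints. For every $n$ there is a solution $\widehat S$ of the master equation, in the same variables, which agrees with $S$ up to degree $n$ and is polynomial in ghosts and antifields. In particular, the theory has finite rank, and $\widehat S$ contains finitely many derivatives.
\end{theorem}

\section{An obstruction to locality}

A commuting ghost and a commuting antifield can combine into a variable of ghost number zero that is not nilpotent. We shall use such a product as a gauge field for a higher symmetry. From now on $d=2$, the light-cone coordinates are $x$ and $t$, and nothing depends on them explicitly.

\subsection{Gauging a higher symmetry}
The equation $\partial_t\gamma=0$ has the symmetry $\gamma\mapsto\gamma+\varepsilon\partial_x^2\gamma$. To gauge it, introduce the formal operators
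$$
E=\sum_{n\geq0}\frac{f^n}{n!}\,\partial_x^{2n}\,,\qquad \kappa=E\,\partial_x^2E^{-1}\,,
$$
depending on a function $f$. Under a variation $\varepsilon$ of $f$, the operator $E$ changes by $\varepsilon E\partial_x^2=\varepsilon\kappa E$, so $\kappa$ changes by $[\varepsilon\kappa,\kappa]$. This vanishes for constant $\varepsilon$. Hence $\kappa$ depends only on $A_x=\partial_xf$ and its derivatives. Writing $\kappa'[\,\cdot\,]$ for its variation in $A_x$, we have
\begin{equation}\label{K1}
\kappa'[\partial_x\varepsilon]=[\varepsilon\kappa,\kappa]\,.
\end{equation}
By scaling, the term of $\kappa$ of order $n$ in $A_x$ contains $n+2$ derivatives. For $f=ax$ with $a$ constant, $Ee^{kx}=e^{(k+ak^2)x}$. Therefore
\begin{equation}\label{K2}
\kappa\, e^{px}=k^2e^{px}\qquad\text{for}\quad A_x=a\,,\quad p=k+ak^2\,.
\end{equation}
Series of this kind are familiar from the Noether coupling of higher spin currents \cite{BBvD} and from the Seiberg--Witten map \cite{SW}. Our aim is to prove that this one cannot be avoided.

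Let $\mathcal G$ be the system with even variables $\gamma,A_x,A_t$ of ghost number 0, odd variables $C,F,\eta$ of ghost numbers $1,-1,-1$, and
\begin{equation}\label{G}
\begin{array}{l}
QC=0\,,\qquad QA_\mu=\partial_\mu C\,,\qquad QF=\partial_tA_x-\partial_xA_t\,,\\[2mm]
Q\gamma=C\kappa\gamma\,,\qquad Q\eta=T+C\kappa\eta+C\kappa'[F]\gamma\,,\qquad T=\partial_t\gamma-A_t\kappa\gamma\,.
\end{array}
\end{equation}
We check that $Q^2=0$. Equation (\ref{K1}) gives $Q\kappa=[C\kappa,\kappa]$, whence $Q(C\kappa\gamma)=0$. Using (\ref{K1}) also for $\varepsilon=A_t$, and its variation in the direction $F$, we find
\begin{align*}
QT&=C\kappa T+C\kappa'[QF]\gamma\,,\\
Q(C\kappa\eta)&=-C\kappa T-C\kappa C\kappa'[F]\gamma\,,\\
Q(C\kappa'[F]\gamma)&=-C\kappa'[QF]\gamma+C\kappa C\kappa'[F]\gamma\,.
\end{align*}
The sum is zero, so $Q^2\eta=0$. On the other variables nilpotency is obvious.

We also need a composite version $\mathcal N$ of this system. Take odd variables $z,\chi_\mu,e$ of ghost numbers $0,0,-2$ and even variables $u,a_\mu,g$ of ghost numbers $1,-1,-1$, with
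\begin{equation}\label{N}
\begin{array}{lll}
Qz=0\,,\quad & Qa_\mu=\partial_\mu z\,,\quad & Qe=\partial_ta_x-\partial_xa_t\,,\\[1mm]
Qu=0\,, & Q\chi_\mu=-\partial_\mu u\,,\quad & Qg=\partial_x\chi_t-\partial_t\chi_x\,.
\end{array}
\end{equation}
The expressions
\begin{equation}\label{COMP}
C=zu\,,\qquad A_\mu=z\chi_\mu+ua_\mu\,,\qquad F=zg+ue+a_t\chi_x-a_x\chi_t
\end{equation}
obey the first line of (\ref{G}). The system $\mathcal N$ consists of (\ref{N}) and the second line of (\ref{G}), with (\ref{COMP}) substituted.

\subsection{The obstruction}
By a \textit{formal system} we mean finitely many graded fields with an odd evolutionary vector field $Q$ of ghost number 1 and square zero. Its components are power series in the fields, without constant terms, whose homogeneous parts are differential polynomials. The system has \textit{finite order} if the whole series involves finitely many jets. A \textit{morphism} is a map given by series of the same type, of possibly unbounded order, that preserves the gradings and intertwines the $Q$'s. It is a \textit{weak equivalence} if its linear part is a quasi-isomorphism of complexes of free $\mathbb{R}[\partial_x,\partial_t]$-modules.

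These are the usual notions for local $L_\infty$-algebras, see e.g.\ \cite{GR}. A translation invariant BRST differential yields a formal system by Taylor expansion at a constant solution. Formally invertible field redefinitions, and the addition or removal of finitely many contractible pairs, are weak equivalences in both directions. So the notion covers the passage between formulations that differ by auxiliary or pure gauge fields \cite{DGH}, \cite{BG}.

\begin{lemma}\label{L4}
Let $\mathcal B$ be a formal system having $\mathcal G$ or $\mathcal N$ as a retract. Then there is no weak equivalence from $\mathcal B$ to a system $\mathcal M$ of finite order.
\end{lemma}

\begin{proof}
Put $\mathcal O=\mathbb C[[\tau]]$, and retain only the grading by parity. In any formal system, let $P$ be a constant configuration of the even fields, with values in $\tau\mathcal O$, at which $Q$ vanishes. For $p\in\mathcal O$, linearize $Q$ at $P$ on perturbations proportional to $e^{px}$, that is, replace $\partial_x$ by $p$ and $\partial_t$ by 0. This gives a $\mathbb Z_2$-graded complex $L(p)$ of finitely generated free $\mathcal O$-modules.

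Let $\zeta$ be an odd cocycle of $L(0)$, and $\partial_\zeta$ the corresponding constant vector field. The even vector field $[\partial_\zeta,Q]$ commutes with $Q$ and vanishes at $P$. Its linearization is a chain map
$$
K(p):L(p)\longrightarrow L(p)\,.
$$
A morphism carries $(P,\zeta)$ to a pair of the same type. Its first derivative at $P$ is a chain map between the complexes $L(p)$. This chain map intertwines the operators $K(p)$ up to a homotopy, given by the second derivative with one argument $\zeta$. Both assertions follow by differentiating the identity that defines a morphism.

For a weak equivalence this chain map is a quasi-isomorphism. Indeed, the cone of the linear part is a bounded acyclic complex of free modules, hence contractible. So the cone of the map between the complexes $L(p)$ is acyclic modulo $\tau$, and then acyclic by Nakayama's lemma.

In $\mathcal G$ take $A_x=\tau^2$ and $\partial_\zeta=\partial/\partial C$. In $\mathcal N$ take $u=a_x=\tau$ and $\partial_\zeta=\partial/\partial z$. All the other fields are zero at $P$. The perturbation $\gamma=e^{px}$ is a cocycle of $L(p)$. No nonzero multiple of it is a coboundary, because the linearization of $Q\gamma$ at $P$ vanishes. By (\ref{K2}), for every $k\in\mathbb C$ and $p=k+\tau^2k^2$ it is an eigenvector of $K(p)$ with eigenvalue $\tau^\nu k^2$. Here $\nu=0$ for $\mathcal G$ and $\nu=1$ for $\mathcal N$.

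Transport these data to $\mathcal B$ and then to $\mathcal M$. The first map is injective in cohomology, having a left inverse, and the second is bijective. We obtain a cohomology class for $\mathcal M$ which is not torsion and has the same eigenvalue.

Since $\mathcal M$ has finite order, its matrix $K(p)$ has entries in the \emph{polynomial} ring $\mathcal O[p]$. Its characteristic polynomial $\Delta(\lambda,p)\in\mathcal O[\lambda,p]$ is monic in $\lambda$. Applying the Cayley--Hamilton identity to our class, we get
$$
\Delta(\tau^\nu k^2,\,k+\tau^2k^2)=0
$$
for all $k\in\mathbb C$. The left side is a polynomial in $k$ over $\mathcal O$, so it vanishes identically. Substituting $k=-\tau^{-2}$ gives $\Delta(\tau^{\nu-4},0)=0$. This is impossible, since a negative power of $\tau$ is not a root of a monic polynomial over $\mathcal O$.
\end{proof}

\subsection{A Lagrangian with no local master action}
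We now show that $\mathcal N$ is a retract of the BV system of (\ref{LAG}). Give the variables of negative ghost number the opposite degree, and the others degree zero. In each degree the components of $Q$ on $\mathcal N$ are differential polynomials. Indeed, the term of $\kappa$ of order $n$ has $n+2$ derivatives, while in a fixed degree all but boundedly many of its factors $A_x$ contribute a jet of the odd field $z$. Such terms vanish for large $n$.

The part of $Q\eta$ of degree zero is $\partial_t\gamma-z\chi_t\,\kappa\gamma$, with $A_x=z\chi_x$. Since $z^2=0$, every term beyond $\kappa=\partial_x^2$ contains a derivative $\partial_x^{l+1}z=Q\,\partial_x^la_x$. These finitely many terms are removed by adding to $\eta$ a differential polynomial linear in $a_x$. We make this substitution and put
\begin{equation}\label{S}
S=\int dx\,dt\;\sum\Phi^\ast\,Q\Phi\,.
\end{equation}
Here $\Phi$ runs over the variables of $\mathcal N$, and $\Phi^\ast$ are their conjugates under the antibracket, with the signs fixed by $(S,\Phi)=Q\Phi$. The master equation follows from $Q^2=0$. The conjugates of $\eta,a_\mu,g$ have ghost number zero, and we call them $\beta,\psi^\mu,b$. The part of $S$ of degree zero is then $\int L$, with $L$ given by (\ref{LAG}). The ghosts are $u$ and $e^\ast$, and both are even. The action is Poincar\'e invariant if $\partial_x,\partial_t,\gamma,z,u$ have Lorentz weights $1,-1,0,-\frac12,-\frac32$, the other weights being fixed by (\ref{G}), (\ref{N}) and (\ref{S}).

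The equations of motion of (\ref{LAG}) are
$$
\begin{array}{lll}
\partial_xz=\partial_tz=0\,, & \partial_t\chi_x=\partial_x\chi_t\,, & \partial_t\psi^t=-\partial_x\psi^x\pm\chi_t\beta\,\partial_x^2\gamma\,,\\[1mm]
\partial_t\gamma=z\chi_t\partial_x^2\gamma\,,\quad & \partial_t\beta=-\partial_x^2(z\chi_t\beta)\,,\quad & \partial_tb=0\,,\qquad\partial_xb=\pm z\beta\,\partial_x^2\gamma\,.
\end{array}
$$
Put $m_x=1$, $m_t=3$, $s_b=2$, and let the other $s_i$ be zero. Each left side then has higher order than the jets on the right. The only nontrivial cross-derivative condition is $\partial_t(z\beta\,\partial_x^2\gamma)=0$. It follows from the equations for $z,\beta,\gamma$, since $z^2=0$. So the system is regular, by case (b) of Sec.~2.

It remains to check that $S$ is proper, that is, that its Koszul--Tate differential is acyclic. On the antifields of degree two,
$$
\delta e=\partial_ta_x-\partial_xa_t\,,\qquad \delta u^\ast=\pm\partial_\mu\chi^{\ast\mu}+(\text{terms free of }\chi^\ast)\,.
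$$
So the jets of $\delta e$ and $\delta u^\ast$ can replace the jets of $\partial_ta_x$ and $\partial_t\chi^{\ast t}$ as variables. The remaining jets of antifields of degree one are mapped by $\delta$ to the prolonged equations, exactly one for each derivative of a leader. Thus all the variables except the $y$'s form pairs $(w,\delta w)$, and (\ref{h}) proves acyclicity.

Since $S$ is linear in $\Phi^\ast$, both the zero section $\Phi^\ast=0$ and the projection onto $\Phi$ are morphisms. Hence $\mathcal N$ is a retract of the BV system, and Lemma \ref{L4} applies. Recall also that a proper solution of the master equation is unique up to contractible pairs and canonical transformations that are local in each degree \cite{HT}, \cite{H}. For translation invariant solutions these transformations can be chosen translation invariant. We obtain

\begin{theorem}\label{T3}
The polynomial Lagrangian (\ref{LAG}) is regular and Poincar\'e invariant, and it has two irreducible fermionic gauge symmetries. Its BV system admits no weak equivalence to a system of finite order. In particular, every translation invariant proper solution of its master equation has infinitely many terms and contains derivatives of unbounded order. This remains true after adding finitely many auxiliary fields and performing any translation invariant formal field redefinition.
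\end{theorem}

\section{The total BRST charge}

A non-Lagrangian theory is quantized by means of a total BRST charge $\Omega=\Omega_1+\Omega_2+\cdots$, an odd solution of $\{\Omega,\Omega\}=0$ of ghost number 1, expanded in the momenta conjugate to all the fields \cite{KazLS}, \cite{KLS2}. The term $\Omega_1$ encodes the classical BRST differential. The class of $\Omega_2$ in the cohomology of $s_0=\{\Omega_1,\,\cdot\,\}$ is the Lagrange structure, and it is called integrable if the higher terms exist. Some of the momenta are even, so the obstruction of Sec.~7 can occur in a purely bosonic theory.

Apply the construction (\ref{S}) to $\mathcal G$, now with the even Poisson bracket:
$$
\Omega=\int dx\,dt\;\big(\bar\gamma\,Q\gamma+\bar\eta\,Q\eta+B^\mu\,QA_\mu+c\,QF\big)\,.
$$
Let $\pi$ be the variable conjugate to $C$. We regard $\gamma,\eta,B^\mu,c,\pi$ as the fields and $\bar\gamma,\bar\eta,A_\mu,F,C$ as their momenta. Then
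\begin{align*}
\Omega_1&=\int dx\,dt\;\big(\bar\eta\,\partial_t\gamma+B^\mu\partial_\mu C+c\,(\partial_tA_x-\partial_xA_t)\big)\,,\\
\Omega_2&=\int dx\,dt\;\big(\bar\gamma\,C\partial_x^2\gamma+\bar\eta\,(C\partial_x^2\eta-A_t\partial_x^2\gamma)\big)\,.
\end{align*}
The first functional is the classical BRST charge of the linear equations
\begin{equation}\label{LIN}
\partial_t\gamma=0\,,\qquad\partial_\mu B^\mu=0\,,
\end{equation}
with the gauge symmetry $B^\mu\mapsto B^\mu+\epsilon^{\mu\nu}\partial_\nu\varepsilon$. The second is an integrable Lagrange structure for them. It is Poincar\'e invariant when $C$ has Lorentz weight $-2$. The formal system defined by $\{\Omega,\,\cdot\,\}$ has $\mathcal G$ as a retract, so Lemma \ref{L4} applies to it.

In field theory a Lagrange structure may have inequivalent extensions to a total BRST charge \cite{KLS2}. To exclude this here, we show that every $s_0$-closed functional of ghost number 1 and momentum degree $m\geq3$ is exact.

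After the contractible pairs are removed, the cohomology of $s_0$ in local functions is generated by $\partial_x^k\gamma$, $\partial_x^k\bar\eta$, $C$ and $c$. For each of these the ghost number is at least the momentum degree. By the algebraic Poincar\'e lemma \cite{BBH}, a closed functional $\int\alpha_2$ gives rise to descent equations for horizontal forms,
$$
s_0\alpha_2+d\alpha_1=0\,,\qquad s_0\alpha_1+d\alpha_0=0\,,\qquad s_0\alpha_0=0\,.
$$
The class of $\alpha_0$ is annihilated by $\partial_x$, so it depends only on $C$ and $c$. Its momentum degree being $m>1$, it vanishes. After removing $\alpha_0$, the form $\alpha_1$ is a cocycle of ghost number $2<m$, hence exact. After removing $\alpha_1$, the same applies to $\alpha_2$.

Consequently, any other translation invariant total BRST charge with the same Lagrange structure is brought to $\Omega$ by canonical transformations, one for each momentum degree. Their composition is an isomorphism of formal systems. This proves

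\begin{theorem}\label{T4}
The linear bosonic system (\ref{LIN}) has a Poincar\'e invariant integrable Lagrange structure for which every translation invariant total BRST charge contains derivatives of unbounded order. No weak equivalence takes such a charge to a system of finite order.
\end{theorem}

\section{Conclusion}

We have determined when the term-by-term locality of the BRST construction can be promoted, for regular theories with irreducible gauge symmetries, to locality of the whole series. For bosonic gauge parameters this is always possible, on every domain where the equations are regular. The BRST differential, the master action, the BFV charge and the representatives of local BRST cohomology can then be taken polynomial in ghosts and antifields. For fermionic parameters, and for the total BRST charge of a Lagrange structure, it is not possible in general. In these cases the formal series of \cite{H} and \cite{KLS2} cannot be dispensed with in any translation invariant formulation with finitely many fields.

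Our results do not cover reducible bosonic gauge symmetries. The ghosts for ghosts commute, so Lemma \ref{L3} does not apply, and neither of our examples is of this type. Whether such theories always have a master action of finite order remains open.

\end{document}
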